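\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\Perf}{\mathbf{Perf}^{\circ}}
\DeclareMathOperator{\ch}{ch}
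\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\title{Bryan--Steinberg pairs and a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:Y\to X$ contract a rational curve with normal bundle $\OO(-1)^{\oplus 2}$ in a smooth projective threefold $Y$, not assumed to be Calabi--Yau. P\u adurariu proved that the Bryan--Steinberg series of $f$, with descendant insertions from $X$, equals the Pandharipande--Thomas series of $Y$ divided by its exceptional part. His proof combines a degeneration, torus localization, and the motivic Hall algebra.

We show that the degeneration is enough. The local moduli spaces in the degeneration formula have virtual dimension $3d$ and are glued along a Hilbert scheme of dimension $2d$, so only $d=0$ contributes. The theorem follows without computing any local invariant.
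\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bryan--Steinberg pairs}\label{intro}
Let $Y$ be a smooth projective complex threefold containing a curve $C\cong\PP^1$ with $N_{C/Y}\cong\OO_C(-1)^{\oplus2}$. Let $f:Y\to X$ be the contraction of $C$. Thus $X$ is a normal projective threefold, $f(C)$ is a point $p$, and $Y\setminus C\cong X\setminus p$.

Write $\bT$ for the category of sheaves $T$ on $Y$ of dimension at most one such that $Rf_*T$ is a sheaf with finite support. Following Bryan--Steinberg \cite{bs}, a \textit{BS pair} is a complex
\[I=\left[\OO_Y\xrightarrow{s}F\right]\]
in degrees $0,1$ such that $\dim F\leq1$, $\Hom(\bT,F)=0$, and $\coker(s)\in\bT$. Replacing $\bT$ by the category of sheaves with finite support gives the \textit{PT pairs} of Pandharipande--Thomas \cite{pt}.

Fix the numerical class $[F]=\beta\in N_1(Y)$ and $\chi(F)=n$. Each kind of pair has a proper moduli space with a virtual fundamental class; for BS pairs we reprove this in Section \ref{moduli}. Let $M$ be either space, let $\mathbb I$ be the universal complex, and let $\rho,\pi$ be the projections from $Y\times M$ to $Y$ and $M$. For $\gamma\in H^*(Y,\Q)$ and $k\geq0$, put
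\begin{equation}\label{tau}
\tau_k(\gamma):=\pi_*\left(\ch_{2+k}(\mathbb I)\cup\rho^*\gamma\right)\in H^*(M,\Q).
\end{equation}
Given insertions $\gamma_1,\ldots,\gamma_r$ and levels $\kappa_1,\ldots,\kappa_r$, we abbreviate $\tau:=\tau_{\kappa_1}(\gamma_1)\cdots\tau_{\kappa_r}(\gamma_r)$ and set
\begin{align*}
\BS^f(q;\gamma,\kappa)&:=\sum_{\beta,n}q^{\beta+n}\int_{[\BS^f_n(Y,\beta)]^{\vir}}\tau,\\
\PT^Y(q;\gamma,\kappa)&:=\sum_{\beta,n}q^{\beta+n}\int_{[\PT_n(Y,\beta)]^{\vir}}\tau.
\end{align*}
The series $\PT^{Y,\exc}(q)$ consists of the terms with $\beta\in\mathbb Z[C]$ of the PT series without insertions.

\subsection{Comparing BS and PT invariants}
Bryan--Steinberg \cite{bs} compared the two series for Calabi--Yau threefolds. P\u adurariu conjectured an extension to other threefolds \cite[Conjecture 1.3]{pad}, and the main result of his paper \cite[Theorem 1.4]{pad} establishes it for the contraction $f$ above. We give a simpler proof of that result.

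\begin{thm}\label{main}
Let $\gamma_1,\ldots,\gamma_r\in H^*(Y,\Q)$ restrict to zero on $C$, as is the case for all classes in $f^*H^{\geq1}(X,\mathbb Z)$. For all $\kappa_1,\ldots,\kappa_r\geq0$, we have
\[\BS^f(q;\gamma,\kappa)=\frac{\PT^Y(q;\gamma,\kappa)}{\PT^{Y,\exc}(q)}.\]
\end{thm}

The proof has three steps.
\smallskip

\textbf{Step 1.} We degenerate $Y$ to $\mathrm{Bl}_CY\cup_S\PP$, where $\PP:=\PP_C(N_{C/Y}\oplus\OO)$ and $S\cong\PP^1\times\PP^1$. In Sections \ref{moduli} and \ref{degeneration}, we construct the moduli spaces and prove the degeneration formula, treating BS and PT pairs together.
\smallskip

\textbf{Step 2.} Since $c_1(\PP)=3S$, pairs on $\PP$ which meet $S$ in $d$ points have virtual dimension $3d$. Their virtual class enters the formula only through its image in $\Hilb(S,d)$, which has dimension $2d$. Hence the terms with $d>0$ vanish.
\smallskip

\textbf{Step 3.} Each series is therefore the product of a common factor from $\mathrm{Bl}_CY$ and a local factor which involves only multiples of $[C]$. The ratio of the two local factors is read off from the exceptional classes, where the only BS pair has $F=0$. Steps 2 and 3 are carried out in Section \ref{corr}.

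\subsection{Earlier work}
The degeneration in Step 1, and the idea of placing BS pairs on its expansions, are taken from \cite{pad}, where the strategy is credited to Maulik. That paper goes on to compare the local BS and PT theories for every $d$, using virtual localization, symmetric obstruction theories on the fixed loci, Behrend functions, Hall algebra identities, and Joyce's no-pole theorem. Steps 2 and 3 replace all of this. No result of \cite{pad} or \cite{bs} is used below, nor is any other wall-crossing formula. More recently, Kuhn--Liu--Thimm \cite{klt} compared equivariant PT and BS vertices using master spaces and almost perfect obstruction theories.

The count in Step 2 is not new. It goes back to the work of Li--Ruan \cite{lr} on Gromov--Witten invariants of flops. Hu--Li \cite[Section 4]{huli} used it for ideal sheaves on the same degeneration, and Ke \cite{ke} used related counts for PT pairs under blow-ups. Our observation is that it applies to BS pairs as well, and that this alone gives Theorem \ref{main}.

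In Step 1, properness for BS pairs is deduced from the theorem of Li--Wu \cite{lw} for PT pairs. We obtain the limit of a pair as a maximal lattice, so a single elementary modification in the style of Langton \cite{la} replaces the iterations in \cite{pad}. The comparison of deformations of pairs and of complexes is modelled on \cite[Theorem 2.7]{pt}. The degeneration formula follows \cite{mpt,lw}, with the central fiber split as in Abramovich--Fantechi \cite{af}.

\subsection{Further directions}
We treat only the contraction $f$ above, and we do not recover the torus-equivariant identities of \cite{pad}. For the crepant contraction of a smooth divisor, the analogue of $\PP$ has first Chern class $2S$. The two dimensions in Step 2 are then equal, so that case of the conjecture needs a further idea.

\section{Preliminaries}

\subsection{Notations and conventions}
We work over $\C$, and Chow groups have rational coefficients. A sheaf of dimension at most one is \textit{pure} if it has no nonzero subsheaf with finite support. For a sheaf $F$ of dimension at most one on a Gorenstein threefold, put $F^D:=\mathcal Ext^2(F,\OO)$. Then $\mathcal Ext^{<2}(F,\OO)=0$ and $F^D$ is pure. If $F$ is pure, then $R\mathcal Hom(F,\OO)=F^D[-2]$ and $F^{DD}=F$. A subscript $0$ on $\Ext$ or $R\mathcal Hom$ denotes the traceless part.

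Generating series lie in the ring of sums $\sum a_{\beta,n}q^{\beta+n}$ in which $\beta\in N_1(Y)$ is effective or zero and, for each $\beta$, we have $a_{\beta,n}=0$ for $n\ll0$.

\subsection{Perfect obstruction theories}\label{pot}
Let $\phi:M\to\mathfrak S$ be a morphism from a Deligne--Mumford (DM) stack of finite type to a pure-dimensional Artin stack with affine stabilizers. A perfect obstruction theory $E\to\mathbb L_{M/\mathfrak S}$ defines a virtual pullback $\phi^!$ for $\phi$ and for its base changes, and $[M]^{\vir}:=\phi^![\mathfrak S]$. Virtual pullbacks commute with finite pushforwards and with Gysin maps. They are functorial for a composition whose three obstruction theories form a triangle mapping to the triangle of cotangent complexes. See \cite{bf} and \cite[Theorems 4.1, 4.3, 4.8]{man}.

Let $\Perf$ be the derived stack of rank one perfect complexes with trivialized determinant \cite[Section 3]{stv}. For a flat proper family $\pi:\mathcal V\to\mathfrak S$, let $\Perf(\mathcal V)$ be the relative mapping stack from $\mathcal V$ to $\Perf$. Its cotangent complex over $\mathfrak S$ is
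\begin{equation}\label{E}
E=\left(R\pi_*R\mathcal Hom(\mathbb I,\mathbb I)_0[1]\right)^\vee,
\end{equation}
see \cite{stv,hlp}. A morphism $M\to\Perf(\mathcal V)$ over $\mathfrak S$ thus induces a map $E\to\mathbb L_{M/\mathfrak S}$, functorially in $M$ and $\mathcal V$. This map is given by the Atiyah class \cite[Appendix]{stv}, as in the definition of the invariants in \cite{ht,pt,pad}. By \cite[Theorem 4.5]{bf}, whose conditions can be tested on Artinian rings, it is an obstruction theory if $M\to\Perf(\mathcal V)$ identifies the deformations of each closed point over Artinian local $\C$-algebras.

\subsection{The degeneration}\label{family}
Let
\[\Y:=\mathrm{Bl}_{C\times0}(Y\times\A^1)\to\A^1.\]
The fiber over $0$ is $Y_1\cup_SY_2$, where $Y_1:=\mathrm{Bl}_CY$ and $Y_2:=\PP$. The strict transform $\mathcal C\cong C\times\A^1$ of $C\times\A^1$ meets this fiber in the zero section of $\PP$. The zero section is disjoint from $S$ and has normal bundle $\OO(-1)^{\oplus2}$. Since $\det N_{C/Y}\cong\omega_C$, the Euler sequence gives
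\begin{equation}\label{K}
K_{\PP}=-3S.
\end{equation}
Fix an ample line bundle $H$ on $\Y$ of the form $H_Y(-\PP)$, with $H_Y$ pulled back from $Y$.

The point $p$ is an ordinary double point, and $f$ is formally one of its two small resolutions \cite[Section 5]{reid}. It follows that $f$ induces a morphism
\[g:\Y\to\mathcal X:=\mathrm{Bl}_{p\times0}(X\times\A^1)\]
which contracts $\mathcal C$ to a section and is an isomorphism elsewhere. Choose a line bundle $H'$ on $\mathcal X$ such that $g_*(H^{-1})\otimes H'$ is globally generated, and put $\mathcal L:=H^{-1}\otimes g^*H'$. Then $\mathcal L$ has negative degree on the fibers of $\mathcal C$, and it has sections $\sigma_1,\ldots,\sigma_b$ with no common zero outside $\mathcal C$.

\subsection{Expansions}\label{exp}
We recall the following from \cite[Section 2]{lw} and \cite{acfw}. An \textit{expansion of $\Y$} is either a smooth fiber or a chain
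\[Y_1\cup\Delta_1\cup\cdots\cup\Delta_k\cup Y_2.\]
The \textit{bubbles} $\Delta_i$ are copies of $\PP_S(N_{S/Y_1}\oplus\OO)$, glued along their two distinguished sections. An \textit{expansion of $(Y_j,S)$} is a chain $Y_j\cup\Delta_1\cup\cdots\cup\Delta_k$, whose last copy of $S$ is called the relative divisor. We write $S_0,\ldots,S_k$ for the copies of $S$ in a chain $W$, and $\partial W$ for their union. The automorphism group of $W$ is $\mathbb G_m^k$, acting by scaling the bubbles.

Expansions of $\Y$ form a smooth one-dimensional Artin stack $\fB\to\A^1$, with charts $\A^{k+1}$ on which the map to $\A^1$ is $t_0\cdots t_k$. Its fiber $\fB_t$ is a point for $t\neq0$. Expansions of $(Y_j,S)$ form a smooth zero-dimensional Artin stack $\fA$. Gluing along the relative divisors defines
\[\nu:\fA\times\fA\to\fB_0,\]
which in the charts is $\bigsqcup_i\{t_i=0\}\to\{t_0\cdots t_k=0\}$. In particular, $\nu$ is finite of degree one \cite[Proposition 1.4.1]{acfw}. The universal families are flat and proper, with projective Gorenstein fibers.

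From now on, $W$ is an expansion of any of these three types, over a field. It maps to $\Y$, and we write $\rho:W\to Y$ for the resulting map to $Y$. The preimage of $\mathcal C$ in $W$ is again called $C$; it is empty for expansions of $(Y_1,S)$. Expansions modify $\Y$ only along $S$, so $g$ induces a contraction of $C$ in every family of expansions.

\subsection{Pairs on expansions}\label{pairs}
Let $\bT^{\PT}$ be the category of sheaves on $W$ with finite support. Let $\bT^{\BS}$ be the category of sheaves $T$ which are supported on the union of $C$ and a finite set and satisfy $H^1(T)=0$. For $W=Y$, this is the category $\bT$ of Subsection \ref{intro}.

Fix $\star\in\{\BS,\PT\}$ and put $\bT:=\bT^\star$. Let $\bF=\bF^\star$ be the category of sheaves $F$ of dimension at most one with $\Hom(\bT,F)=0$. Then $\bT$ is closed under quotients and extensions, and $\bF$ is closed under subsheaves and extensions. A \textit{$\star$ pair} is a complex $I=[\OO_W\xrightarrow{s}F]$ with
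\[F\in\bF,\qquad Q:=\coker(s)\in\bT.\]
Since $\Hom(Q,F)=0$, only the identity of $F$ fixes $s$.

The pair is \textit{transverse} if $Q$ vanishes along $\partial W$ and $\mathcal Tor_1(F,\OO_{S_i})=0$ for all $i$. Near $S_i$, the threefold $W$ is \'etale locally the product of a surface and a nodal or smooth curve. Transversality says that $F$ is the structure sheaf of a subscheme which is flat and quasi-finite over this curve. The following standard facts \cite{lw}, \cite[Section 3]{mpt} concern only this subscheme near $\partial W$, so they hold for both kinds of pairs.
\begin{itemize}
\item Transversality is open in flat families, and a flat family of transverse pairs is a perfect complex.
\item The derived restrictions of $F$ to the components of $W$ and to the $S_i$ are the ordinary ones. The restriction to $S_i$ is the structure sheaf of a finite subscheme, whose length we call $d_i$.
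\item A family of transverse pairs on a glued expansion $W_1\cup_SW_2$ is the same as two such families, on $W_1$ and on $W_2$, which cut out the same subscheme of $S$.
\end{itemize}

A transverse pair is \textit{stable} if its stabilizer in $\mathbb G_m^k$ is finite. Equivalently, there is no bubble on which it is the structure sheaf of a $\mathbb G_m$-invariant subscheme. Thus transversality and stability depend only on the restriction of the pair to $W\setminus C$.

Consider stable $\star$ pairs with $\rho_*[F]=\beta\in N_1(Y)$ and $\chi(F)=n$. We write
\begin{equation}\label{stacks}
\M^\star(\beta,n)\to\fB,\qquad\M_1(\beta,n,d)\to\fA,\qquad\M_2^\star(\beta,n,d)\to\fA
\end{equation}
for their moduli stacks on expansions of $\Y$, $(Y_1,S)$, and $(Y_2,S)$, respectively. Here $d:=d_k$ is the length along the relative divisor. Restriction to that divisor defines maps $\varepsilon$ from the last two stacks to $\Hilb(S,d)$. The stack $\M_1$ does not depend on $\star$. The fiber of $\M^\star(\beta,n)$ over $1\in\A^1$ is $\BS^f_n(Y,\beta)$ or $\PT_n(Y,\beta)$.

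On an expansion of $(Y_j,S)$, the pullback of $\OO(S)$ to $\Delta_i$ is $\OO(S_i-S_{i-1})$. The degree of this pullback on $[F]$ is therefore
\begin{equation}\label{d}
S\cdot[F]=d_0+\sum_{i=1}^k(d_i-d_{i-1})=d.
\end{equation}
It follows that $\OO_{\Y}(\PP)$ has degree $0$, $d$, and $-d$ on $[F]$ in the three cases of \eqref{stacks}. So our discrete data fix the Hilbert polynomial of $F$ with respect to $H$, and we may quote the following.

\begin{thm}[{Li--Wu \cite[Theorems 4.14 and 4.15]{lw}}]\label{liwu}
For $\star=\PT$, the stacks \eqref{stacks} are separated DM stacks of finite type. The first is proper over $\A^1$, and the other two are proper over $\C$.
\end{thm}

\section{The moduli space of BS pairs}\label{moduli}

In this section, we extend Theorem \ref{liwu} to BS pairs and construct the virtual classes.

\subsection{Sheaves along the curve}
Let $J$ be the ideal of $C\subset W$. The sheaves $J^j/J^{j+1}\cong\OO_C(j)^{\oplus(j+1)}$ are globally generated, and $\OO_W/J^j\in\bT^{\BS}$.

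\begin{lemma}\label{filt}
(a) Every $T\in\bT^{\BS}$ has a finite filtration whose factors are structure sheaves of closed points or sheaves $\OO_C(k)$ with $k\geq-1$. In particular, $\chi(T)\geq0$.

(b) A sheaf $F$ lies in $\bF^{\BS}$ if and only if it is pure and $\Hom(\OO_C(-1),F)=0$.

(c) Every $F\in\bF^{\BS}$ supported on $C$ has a finite filtration with factors $\OO_C(k)$, $k\leq-2$.
\end{lemma}

\begin{proof}
(a) We may assume that $T$ is supported on $C$. Each $J^jT/J^{j+1}T$ is a quotient of $J^j/J^{j+1}\otimes T$, hence of a sum of copies of $T$. So it is an $\OO_C$-module with $H^1=0$, and the claim follows from the classification of sheaves on $\PP^1$.

(b) This follows from (a), because for $k\geq-1$ the sheaf $\OO_C(k)$ is a quotient of a sum of copies of $\OO_C(-1)$.

(c) Let $F_j\subset F$ be the subsheaf annihilated by $J^j$. Then $F_{j+1}/F_j$ embeds in $\mathcal Hom(J^j/J^{j+1},F)$, hence in a sum of copies of $F$. So it is an $\OO_C$-module in $\bF^{\BS}$, and (b) applies.
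\end{proof}

\subsection{Limits of pairs}
Let $R$ be a DVR with uniformizer $\varpi$ and fraction field $K$. Let $\W\to\Spec R$ be a family of expansions, with generic fiber $\iota:W_K\to\W$. A \textit{lattice} in a coherent sheaf $G$ on $W_K$ is a coherent subsheaf $\G\subset\iota_*G$ with generic fiber $G$. Lattices are the same as $R$-flat extensions of $G$. We write $\overline\G:=\G/\varpi\G$.

No transversality is required in the next statement.

\begin{prop}\label{limit}
Every $\star$ pair $(F,s)$ on $W_K$ extends uniquely to a flat family of $\star$ pairs on $\W$. If a BS pair and a PT pair on $W_K$ agree away from $C$, then so do their extensions.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $0\to G'\to G\to G''\to0$ be exact on $W_K$, and let $\G'$, $\G''$ be lattices in $G'$, $G''$. Since $\Ext^1(G'',G')=\Ext^1(\G'',\G')\otimes_RK$, for $N\gg0$ there is a lattice in $G$ which is an extension of $\varpi^N\G''$ by $\G'$. By Lemma \ref{filt}(a), every sheaf in $\bT$ thus has a lattice with reduction in $\bT$.

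Call a lattice $\F$ in $F$ \textit{good} if it contains $s$ and $\coker(\OO\to\overline\F)\in\bT$. Applying the above to $0\to\mathrm{im}(s)\to F\to Q\to0$, with $\G'=\OO_{\W}\cdot s$, shows that a good lattice exists.
\smallskip

\textbf{Step 2.} We claim that $F$ has a lattice $\HH$ with $\overline\HH\in\bF$. Let $\mathcal E$ be any lattice in $F^D$, and put $\G:=\mathcal Ext^2(\mathcal E,\OO_{\W})$. There is an exact sequence
\[0\to\G\xrightarrow{\varpi}\G\to\overline{\mathcal E}^D,\]
so $\G$ is a lattice in $F^{DD}=F$ with pure reduction. This proves the claim for PT pairs.

Now let $\star=\BS$. The property of having a lattice with reduction in $\bF$ passes to extensions by Step 1. It also passes to subsheaves, by intersecting the lattice with the subsheaf. The sheaf $\mathcal Hom(\OO_C,\overline\G)$ is a vector bundle on $C$, and $\mathcal L$ is negative on $C$. By Lemma \ref{filt}(b), $\overline\G\otimes\mathcal L^N\in\bF$ for $N\gg0$. So the image of
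\[(\sigma_1^N,\ldots,\sigma_b^N):F\to(F\otimes\mathcal L^N)^{\oplus b}\]
has the property. The kernel is supported on $C$, so it has the property by Lemma \ref{filt}(c). The claim follows. After rescaling, we may assume that $\HH$ contains $s$.
\smallskip

\textbf{Step 3.} For any two lattices $\F$, $\F'$ containing $s$, we have
\begin{equation}\label{compare}
\Hom\left(\coker(\OO\to\overline\F),\overline{\F'}\right)=0\quad\Longrightarrow\quad\F\subset\F'.
\end{equation}
Indeed, let $a\geq0$ be minimal with $\varpi^a\F\subset\F'$. If $a>0$, then multiplication by $\varpi^a$ induces a nonzero map $\overline\F\to\overline{\F'}$ which kills $s$.

This implies uniqueness. The same argument applies on $\W\setminus C$, where both kinds of pairs have pure sheaves and cokernels with finite support. This gives the second assertion.
\smallskip

\textbf{Step 4.} By \eqref{compare}, every good lattice lies in the Noetherian sheaf $\HH$. So there is a maximal good lattice $\F$. Suppose that $\overline\F$ has a nonzero subsheaf $T\in\bT$, and put
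\[\F^+:=\varpi^{-1}\ker\left(\F\to\overline\F/T\right).\]
Then $\F^+/\F\cong T$, so $\coker(\OO\to\overline{\F^+})$ is an extension of $T$ by a quotient of $\coker(\OO\to\overline\F)$. Thus $\F^+$ is good, contradicting maximality. Hence $\overline\F\in\bF$, and $(\F,s)$ is the required extension.
\end{proof}

\subsection{Properness}
Given a $\star$ pair $(F,s)$, write $Q=Q_C\oplus Q'$, with $Q_C$ supported on $C$ and $Q'$ supported away from $C$. Let $F'\subset F$ be the preimage of $Q'$. Then $(F',s)$ is a PT pair which agrees with $(F,s)$ away from $C$. In particular, one is stable if and only if the other is.

\begin{prop}\label{proper}
The conclusions of Theorem \ref{liwu} hold for $\star=\BS$. For either value of $\star$ and for fixed $\beta$ and $d$, the stacks \eqref{stacks} are empty when $n\ll0$.
\end{prop}

\begin{proof}
\textbf{Step 1: openness.} Sheaves with a section on the fibers of the universal expansion form an algebraic stack, locally of finite type \cite{lie}. The condition $F\in\bF^{\BS}$ is open by Lemma \ref{filt}(b), openness of purity, and semicontinuity. The support condition on $Q$ says that the image of $\Supp Q$ under the contraction of $C$ is finite. This is open because that image is proper over the base. Where it holds, $H^1(Q)$ is the top cohomology group and commutes with base change, so its vanishing is open. Transversality and finiteness of the stabilizer are open as well. So the stacks \eqref{stacks} are DM and locally of finite type.
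\smallskip

\textbf{Step 2: boundedness.} We show that the stable $\star$ pairs with given $\beta$ and $d$ and with $\chi(F)\leq n$ form a bounded family. This gives both finite type and the last assertion. We may assume that $F\neq0$, so that $s\neq0$ and $F'\neq0$.

Let $m$ be the multiplicity of $Q$ along $C$. The class $\beta-m[C]$ of $F'$ is effective or zero, so $m$ is bounded. Also, $\chi(F')\leq n$ by Lemma \ref{filt}(a). At a closed point $x\in\Supp F'\setminus\partial W$ the sheaf $F'$ has depth one, so there is a nonsplit extension of $\OO_x$ by $F'$. This extension is again a stable PT pair, with the same image of $s$. Repeating, we reach a stable PT pair with Euler characteristic $n$. By Theorem \ref{liwu}, the data $(W,\mathrm{im}(s))$ therefore lie in a bounded family.

In particular, $\chi(Q)=\chi(F)-\chi(\mathrm{im}(s))$ is bounded above. The factors of $Q$ in Lemma \ref{filt}(a) have nonnegative Euler characteristic, and exactly $m$ of them are line bundles on $C$. So their number and their degrees are bounded. Thus $F$ is obtained from bounded families by a bounded number of extensions.
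\smallskip

\textbf{Step 3: the valuative criteria.} Let $(F,s)$ be a stable BS pair on $W_K$. By Proposition \ref{limit}, extending it to an $R$-point of the moduli stack amounts to choosing an extension $\W$ of $W_K$ on which its limit is stable. The same is true of the PT pair $(F',s)$. On any $\W$ the two limits agree away from $C$, so they are stable for the same choices of $\W$. Hence the two groupoids of extensions are equivalent. The formation of $F'$ commutes with extensions of $K$, so the valuative criteria for separatedness and properness follow from Theorem \ref{liwu}.
\end{proof}

\subsection{The virtual fundamental class}
Let $I=[\OO_W\xrightarrow{s}F]$ be a transverse $\star$ pair over $\C$. The trivialization of $\det I$ away from $\Supp F$ extends uniquely across this codimension two subset, and the same holds in flat families. So each stack in \eqref{stacks} maps to the stack $\Perf(\W)$ of the corresponding universal expansion $\W$.

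\begin{lemma}\label{ext}
We have $\Ext^i(I,I)_0=0$ for $i\neq1,2$.
\end{lemma}

\begin{proof}
Let $P$ be $\OO_W$ or $\omega_W$, and let $i\leq0$. Since $P|_C$ is trivial, $F\otimes P\in\bF$ by Lemma \ref{filt}(b). The group $\Ext^{i-1}(I,F\otimes P)$ vanishes for degree reasons if $i<0$, and it equals $\Hom(Q,F\otimes P)=0$ if $i=0$. Moreover, $\Ext^{\leq1}(F,P)=0$. The triangle $I\to\OO_W\to F$ now gives
\[\Ext^i(I,I\otimes P)\hookrightarrow\Ext^i(I,P)\cong H^i(P).\]
The trace splits off a copy of $H^i(P)$ from the left side, so $\Ext^i(I,I\otimes P)_0=0$. We conclude by Serre duality.
\end{proof}

\begin{lemma}\label{def}
Let $\W$ be a family of expansions over an Artinian local $\C$-algebra $A$, with closed fiber $W$. Flat deformations of the pair $(F,s)$ to $\W$ are equivalent to deformations of $I$ as a perfect complex with trivialized determinant.
\end{lemma}

\begin{proof}
Neither kind of deformation has nontrivial automorphisms, because $\Hom(Q,F)=0$ and $\Ext^{\leq0}(I,I)_0=0$.

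Let $\I$ be a deformation of the complex. Away from $\Supp F$ it is a line bundle, so there $\I\cong\det\I\cong\OO_{\W}$. We claim that this isomorphism extends uniquely to a map $u:\I\to\OO_{\W}$. Granting this, $u$ restricts on $W$ to the canonical map $I\to\OO_W$, by uniqueness for $A=\C$. The cone of $u$ then has derived restriction $F$ to $W$, so it is an $A$-flat sheaf with a section. This constructs the inverse equivalence.

To prove the claim, note that $\I^\vee$ is an iterated extension of copies of $I^\vee$, and that there is a triangle
\begin{equation}\label{dual}
\OO_W\to I^\vee\to F^D[-1].
\end{equation}
Hence maps $\I\to\OO_{\W}$ form a sheaf, and this sheaf has no local sections supported on $\Supp F$. This proves uniqueness, on every open subset.

Let $Z:=C\cup\Supp Q$. Away from $Z$, the complex $I$ is the ideal of a Cohen--Macaulay curve and has finite projective dimension. By the Auslander--Buchsbaum formula it is locally of the form $[\OO^a\to\OO^{a+1}]$ in degrees $-1,0$, and therefore so is $\I$. The maximal minors define $u$ locally, and these maps glue by uniqueness.

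The obstruction to extending $u$ across $Z$ lies in $H^1_Z(\I^\vee)$. We have $H^1_Z(\OO_W)=0$, so by \eqref{dual} it suffices to show that $H^0_Z(F^D)=0$. Since $F^D$ is pure, a nonzero element of this group gives a nonzero map $\OO_W/J^j\to F^D$ for some $j$. It thus gives a nonzero map $\OO_C(k)\to F^D$ for some $k\geq0$. Dualizing, we get a nonzero map
\[F\to\OO_C(k)^D=\OO_C(-k-2).\]
The target has no sections, so this map factors through $Q\in\bT$. But the target lies in $\bF$, a contradiction.
\end{proof}

By Subsection \ref{pot} and Lemma \ref{def}, the complex \eqref{E} is a relative obstruction theory for each morphism in \eqref{stacks}. It is perfect by Lemma \ref{ext}. We obtain virtual classes $[\M^\star]^{\vir}$, $[\M_1]^{\vir}$, and $[\M_2^\star]^{\vir}$.

\section{Degeneration formula for BS invariants}\label{degeneration}

Formula \eqref{tau} defines classes $\tau_k(\gamma)$ on all the stacks \eqref{stacks}. Here $\pi$ is the universal expansion and $\pi_*$ is integration along its fibers, given by the trace map $R^6\pi_*\Q\to\Q$ of a flat proper family. These classes are compatible with base change.

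Let $\delta$ be the diagonal of the smooth variety $\Hilb(S,d)$. For cycle classes $\alpha$ on $\M_1$ and $\xi$ on $\Hilb(S,d)$, the refined pullback $\delta^!(\alpha\times\xi)$ is a class on $\M_1\times_{\Hilb(S,d)}\Hilb(S,d)=\M_1$.

\begin{thm}\label{degen}
Assume that all the insertions $\gamma_i$ restrict to zero on $C$. The coefficient of $q^{\beta+n}$ in $\BS^f(q;\gamma,\kappa)$ for $\star=\BS$, or in $\PT^Y(q;\gamma,\kappa)$ for $\star=\PT$, is the finite sum
\[\sum\deg\Big(\tau\cap\delta^!\big([\M_1(\beta_1,n_1,d)]^{\vir}\times\varepsilon_*[\M_2^\star(\beta_2,n_2,d)]^{\vir}\big)\Big)\]
over $d\geq0$, $\beta_1+\beta_2=\beta$, and $n_1+n_2=n+d$.
\end{thm}

\begin{proof}
\textbf{Step 1.} Write $\phi:\M\to\fB$ for the first morphism in \eqref{stacks}. The Gysin restriction of $[\M]^{\vir}$ to the fiber over $t\in\A^1$ is $\phi^![\fB_t]$. Since $\M$ is proper over $\A^1$, the integral of $\tau$ over this class is independent of $t$. For $t=1$ it is the coefficient in the statement. For $t=0$, we have
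\[\phi^![\fB_0]=\phi^!\nu_*[\fA\times\fA]=\nu_*\phi^![\fA\times\fA].\]
So we may integrate instead over the virtual class of $\M\times_{\fB}(\fA\times\fA)$.
\smallskip

\textbf{Step 2.} Stability is checked one bubble at a time, and $C$ is disjoint from $\partial W$. The gluing property in Subsection \ref{pairs} therefore gives
\[\M\times_{\fB}(\fA\times\fA)=\bigsqcup\M_1(\beta_1,n_1,d)\times_{\Hilb(S,d)}\M_2^\star(\beta_2,n_2,d),\]
with the indices as in the statement. The union is finite because $\nu$ is finite and $\M$ is of finite type.

Fix one term $\mathcal N$ of this union. Write the universal expansion over $\fA\times\fA$ as $\W=\W_1\cup_S\W_2$. The cartesian square defining $\mathcal N$ maps to the following square of restriction maps over $\fA\times\fA$:
\[
\begin{array}{ccc}
\Perf(\W)&\longrightarrow&\Perf(\W_1)\times\Perf(\W_2)\\
\big\downarrow&&\big\downarrow\\
\Perf(S)&\longrightarrow&\Perf(S)\times\Perf(S).
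\end{array}
\]
Tensor the sequence
\begin{equation}\label{MV}
0\to\OO_{\W}\to\OO_{\W_1}\oplus\OO_{\W_2}\to\OO_S\to0
\end{equation}
with $R\mathcal Hom(\mathbb I,\mathbb I)_0$ and push forward. By \eqref{E}, the resulting triangle says that the cotangent complex of the top arrow is the pullback of that of the bottom arrow.

For the ideal $I_z$ of a point $z\in\Hilb(S,d)$, the groups $\Ext^i_S(I_z,I_z)_0$ vanish for $i\neq1$, and $T_z\Hilb(S,d)\cong\Ext^1_S(I_z,I_z)_0$. So the cotangent complex of the bottom arrow pulls back to $\mathbb L_\delta=\Omega_{\Hilb(S,d)}[1]$. By functoriality of cotangent complexes, we get a morphism of triangles on $\mathcal N$:
\[
\begin{array}{ccccc}
E_1\boxplus E_2&\longrightarrow&E&\longrightarrow&\mathbb L_\delta\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\mathbb L_{\M_1\times\M_2^\star/\fA\times\fA}&\longrightarrow&\mathbb L_{\mathcal N/\fA\times\fA}&\longrightarrow&\mathbb L_{\mathcal N/\M_1\times\M_2^\star}.
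\end{array}
\]
Here $E_1$, $E_2$, and $E$ are the obstruction theories of $\M_1$, $\M_2^\star$, and $\M$. Functoriality of virtual pullbacks gives
\[[\mathcal N]^{\vir}=\delta^!\left([\M_1]^{\vir}\times[\M_2^\star]^{\vir}\right).\]

\textbf{Step 3.} Integration along the fibers of $\W$ is the sum of the integrations along $\W_1$ and $\W_2$. The map $\rho:\W_2\to Y$ factors through $C$, so $\rho^*\gamma_i$ vanishes on $\W_2$. Hence $\tau|_{\mathcal N}$ is pulled back from $\M_1$. Push forward along $\mathcal N\to\M_1$. The result follows from the projection formula and the compatibility of $\delta^!$ with pushforward along the proper map $\mathrm{id}\times\varepsilon$.
\end{proof}

\section{The BS/PT correspondence}\label{corr}

\subsection{The dimension count}

\begin{prop}\label{vanish}
The stack $\M_2^\star(\beta,n,d)$ has virtual dimension $3d$. Consequently,
\[\varepsilon_*[\M_2^\star(\beta,n,d)]^{\vir}=0\quad\text{for }d>0.\]
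\end{prop}

\begin{proof}
Since $\dim\fA=0$, the virtual dimension at a pair $I$ on $W$ is $-\chi(I,I)_0$. Let $V$ run over the components of $W$, and put $\partial V:=V\cap\partial W$. By Riemann--Roch, $-\chi(I,I)_0$ takes the value $-K_V\cdot[F|_V]$ on $V$ and the value $2d_i$ on $S_i$. Applying \eqref{MV} at each double surface, we find
\begin{align*}
-\chi(I,I)_0&=-\sum_VK_V\cdot[F|_V]-\sum_{i<k}2d_i\\
&=d-\sum_V(K_V+\partial V)\cdot[F|_V].
\end{align*}
On each component, $K_V+\partial V$ is the pullback of $K_{\PP}+S$, which equals $-2S$ by \eqref{K}. By \eqref{d}, the virtual dimension is $d+2d=3d$. The second assertion holds because $\dim\Hilb(S,d)=2d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define the series
\begin{align*}
\mathrm G(q;\gamma,\kappa)&:=\sum_{\beta,n}q^{\beta+n}\int_{[\M_1(\beta,n,0)]^{\vir}}\tau,\\
\mathrm L^\star(q)&:=\sum_{\beta,n}q^{\beta+n}\int_{[\M_2^\star(\beta,n,0)]^{\vir}}1.
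\end{align*}
They lie in our ring of series by Proposition \ref{proper}. By Proposition \ref{vanish}, only $d=0$ contributes in Theorem \ref{degen}. Since $\Hilb(S,0)$ is a point, we obtain
\begin{equation}\label{factor}
\begin{aligned}
\BS^f(q;\gamma,\kappa)&=\mathrm G(q;\gamma,\kappa)\,\mathrm L^{\BS}(q),\\
\PT^Y(q;\gamma,\kappa)&=\mathrm G(q;\gamma,\kappa)\,\mathrm L^{\PT}(q).
\end{aligned}
\end{equation}

An effective class is a multiple of $[C]$ exactly when it has degree zero on the pullback of an ample divisor of $X$. So keeping only the terms with $\beta\in\mathbb Z[C]$ is a ring homomorphism, which we denote by a superscript $\exc$. It fixes $\mathrm L^\star$, because $\rho(\PP)=C$. Applying it to \eqref{factor} with no insertions gives
\begin{equation}\label{exc}
\BS^{f,\exc}(q)=\mathrm G^{\exc}(q)\,\mathrm L^{\BS}(q),\qquad\PT^{Y,\exc}(q)=\mathrm G^{\exc}(q)\,\mathrm L^{\PT}(q).
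\end{equation}

Let $(F,s)$ be a BS pair on $Y$ with $[F]\in\mathbb Z[C]$. Then $F$ is supported on $C$, so $\mathrm{im}(s)$ is a quotient of some $\OO_Y/J^j$ and lies in $\bT^{\BS}$. Since $Q\in\bT^{\BS}$ as well, we get $F\in\bT^{\BS}\cap\bF^{\BS}$, and so $F=0$. This pair has $\Ext^*(I,I)_0=0$ and contributes $1$. Therefore $\BS^{f,\exc}(q)=1$.

It now follows from \eqref{exc} that $\mathrm L^{\PT}(q)=\mathrm L^{\BS}(q)\,\PT^{Y,\exc}(q)$, and then from \eqref{factor} that
\[\PT^Y(q;\gamma,\kappa)=\BS^f(q;\gamma,\kappa)\,\PT^{Y,\exc}(q).\]
The part of $\PT^{Y,\exc}(q)$ with $\beta=0$ equals $1$, so this series is invertible. The theorem follows.\qed

\begin{thebibliography}{99}

\bibitem{acfw} D. Abramovich, C. Cadman, B. Fantechi, J. Wise, \textit{Expanded degenerations and pairs}, Comm. Algebra 41 (2013); arXiv:1110.2976.

\bibitem{af} D. Abramovich, B. Fantechi, \textit{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 16 (2016).

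\bibitem{bf} K. Behrend, B. Fantechi, \textit{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem{bs} J. Bryan, D. Steinberg, \textit{Curve counting invariants for crepant resolutions}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1208.0884.

\bibitem{hlp} D. Halpern-Leistner, A. Preygel, \textit{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023); arXiv:1402.3204.

\bibitem{huli} J. Hu, W.-P. Li, \textit{The Donaldson--Thomas invariants under blowups and flops}, J. Differential Geom. 90 (2012); arXiv:math/0505542.

\bibitem{ht} D. Huybrechts, R. P. Thomas, \textit{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010).

\bibitem{ke} H.-Z. Ke, \textit{Stable pair invariants under blow-ups}, Math. Z. 282 (2016); arXiv:1407.6138.

\bibitem{klt} N. Kuhn, H. Liu, F. Thimm, \textit{Wall-crossing for invariants of equivariant 3CY categories}, arXiv:2512.23012.

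\bibitem{la} S. Langton, \textit{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem{lr} A.-M. Li, Y. Ruan, \textit{Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).

\bibitem{lw} J. Li, B. Wu, \textit{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. 23 (2015); arXiv:1110.0390.

\bibitem{lie} M. Lieblich, \textit{Remarks on the stack of coherent algebras}, Int. Math. Res. Not. (2006).

\bibitem{man} C. Manolache, \textit{Virtual pull-backs}, J. Algebraic Geom. 21 (2012); arXiv:0805.2065.

\bibitem{mpt} D. Maulik, R. Pandharipande, R. P. Thomas, \textit{Curves on K3 surfaces and modular forms}, J. Topol. 3 (2010).

\bibitem{pad} T. P\u adurariu, \textit{Relative stable pairs and a non-Calabi--Yau wall crossing}, arXiv:2110.14561.

\bibitem{pt} R. Pandharipande, R. P. Thomas, \textit{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009); arXiv:0707.2348.

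\bibitem{reid} M. Reid, \textit{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. 1 (1983).

\bibitem{stv} T. Sch\"urg, B. To\"en, G. Vezzosi, \textit{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015); arXiv:1102.1150.

\end{thebibliography}

\end{document}
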